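\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
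\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[Non-unitarizable representations of amenable Kac algebras]{Non-unitarizable representations of amenable Kac algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an amenable locally compact quantum group of Kac type whose convolution algebra has completely bounded representations that are not similar to $*$-representations. Thus the quantum analogue of the Day--Dixmier theorem is false for Kac algebras, although it holds for the compact ones and for the amenable discrete ones. Our example is unimodular, its Haar weight is a trace, and its dual is coamenable. The representations form an analytic family of twisted Fourier transforms $\pi^{(x)}$, which are completely bounded exactly for $0\leq x<1$, with completely bounded norms tending to $1$ as $x\to 0$. For $0<x<1$ the associated corepresentations are non-degenerate but not invertible. We show that this also occurs on the duals of the free orthogonal quantum groups $O_N^+$, $N\geq 3$.
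\end{abstract}

\maketitle

\section{Introduction}

Averaging over an amenable group is one of the basic tools of abstract harmonic analysis. A classical application is the theorem of Day and Dixmier \cite{Da50,Di50}: if a locally compact group $G$ is amenable, then every bounded representation of $L^1(G)$ on a Hilbert space is similar to a $*$-representation. This theorem is a starting point of the theory of similarity degree \cite{Pi98}, and its converse for discrete groups has recently been announced \cite{OAI26}. The problem has also been studied for Fourier algebras \cite{BrSa10,LSS16} and for general locally compact quantum groups \cite{BDS13,BY19,KY26}, where it takes the following form.
\begin{quote}
{\it If $\g$ is amenable, is every completely bounded representation $\pi:L^1(\g)\to B(H)$ similar to a $*$-representation?}
\end{quote}

Brannan, Daws and Samei \cite{BDS13} proved that such a $\pi$ is similar to a $*$-representation if and only if $\check{\pi}:\omega\mapsto\pi(\omega\circ S)$ is also completely bounded, where $S$ is the antipode. The known answers to the question divide according to whether $\g$ is of {\it Kac type}. The answer is positive for compact Kac algebras \cite{BDS13}, for the duals of large classes of groups \cite{BrSa10,LSS16}, and for a class of Kac algebras with tracial Haar weight that contains all the amenable discrete ones \cite{BY19}. On the other hand, Brannan and Youn \cite{BY19} showed that the Day--Dixmier theorem fails for non-Kac compact quantum groups whose duals have subexponential growth, and Khosravi and Youn \cite{KY26} found explicit counterexamples on these quantum groups. Those arguments use the modular operator $Q$, which is trivial in the Kac case. The same operator defines the twisted Fourier transforms $Q^{\frac{x}{2}}\pi^{(0)}(\cdot)Q^{-\frac{x}{2}}$, with which Youn \cite{You25} produced contractive representations that are not completely bounded.

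To our knowledge, the question has remained open for Kac algebras, the class which contains all groups and their duals and in which the antipode is isometric. In this paper we answer it in the negative. We show that a Kac algebra can carry operators that play the role of $Q$, even when its Haar weight is a trace.

In Section \ref{sec-construction}, we construct a Kac algebra from any two discrete Kac algebras whose function algebras are isomorphic. Its Haar weight is a two-sided invariant trace, and it is amenable as soon as the first of the two is amenable (Lemma \ref{lem-free} and Theorem \ref{thm-Kac}). The compact quantum groups
\begin{equation}
U(2)\qquad\text{and}\qquad O_N^+\times U(2)\qquad (N\geq 3)
\end{equation}
have the same number of irreducible representations in each dimension, so their duals give an amenable Kac algebra $\g_N$. The construction extends the bicrossed product of discrete groups \cite{Ka68,VV03} to a setting where the complementary factor need not be a quantum subgroup. Related constructions are Li's partial duals of finite-dimensional Hopf algebras \cite{Li23} and the quantum automorphism groups of discrete structures of Rollier--Vaes and Rollier \cite{RV24,Ro24}. Our proof is direct and does not depend on these works.

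In Section \ref{sec-twisted}, we introduce a $*$-representation $\pi^{(0)}=\bigoplus_n\pi_n$ of $L^1(\g_N)$ and its twists
\begin{equation}
\pi^{(x)}(\omega)=\bigoplus_{n\geq 1}Q_n^{\frac{x}{2}}\,\pi_n(\omega)\,Q_n^{-\frac{x}{2}},
\end{equation}
modelled on those of \cite{You25}. The operator $Q_n$ is built from the fusion rules of $O_N^+$. Its eigenvalues are $q^{-n},q^{-n+2},\dots,q^n$, where $0<q<1$ and $q+q^{-1}=N$, as for the modular matrices of $SU_q(2)$. The main estimate (Proposition \ref{prop-blocks}) says that, in the eigenspace decomposition of $Q_n$, the unitary corepresentation of $\pi_n$ decays exponentially on one side of the diagonal, while its corner on the other side has norm one. We deduce that $\pi^{(x)}$ is completely bounded if and only if $0\leq x<1$ (Theorem \ref{thm-range}).

In Section \ref{sec-similarity}, we obtain our main result (Theorem \ref{thm-main}): {\it for every $\varepsilon>0$, the amenable Kac algebra $\g_N$ has a non-degenerate representation $\pi$ of $L^1(\g_N)$ with
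\begin{equation}
\norm{\pi}_{cb}<1+\varepsilon
\end{equation}
that is not similar to a $*$-representation, or to any completely contractive representation.} The obstruction has no classical counterpart: the corepresentation of $\pi$ is not invertible. The table below records whether all non-degenerate completely bounded representations have the stated property in each class.

\begin{table}[h]
\centering
\small
\begin{tabular}{|l|c|c|}
\hline
 & invertible corepresentation & similar to a $*$-representation\\
\hline
amenable groups & yes & yes \cite{Da50,Di50}\\
\hline
compact Kac algebras & yes & yes \cite{BDS13}\\
\hline
amenable discrete Kac algebras & yes & yes \cite{BY19}\\
\hline
discrete Kac algebras & no (Corollary \ref{cor-discrete}) & no (free groups)\\
\hline
amenable Kac algebras & no (Theorem \ref{thm-main}) & no (Theorem \ref{thm-main})\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

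\subsection{Locally compact quantum groups and their representations}\label{sec-LCQG}

A {\it locally compact quantum group} $\g$ \cite{KV00,KV03} consists of a von Neumann algebra $L^\infty(\g)$, a coassociative normal unital $*$-homomorphism $\Delta:L^\infty(\g)\to L^\infty(\g)\vt L^\infty(\g)$, and normal semifinite faithful weights $\varphi,\psi$ such that
\begin{equation}
\varphi((\omega\otimes\id)\Delta(y))=\omega(1)\varphi(y),\qquad \psi((\id\otimes\omega)\Delta(y))=\omega(1)\psi(y)
\end{equation}
for all positive $\omega\in L^1(\g)=L^\infty(\g)_*$ and all positive $y$ of finite weight. If $\varphi=\psi$ is a trace, then $\g$ is of Kac type, that is, a {\it Kac algebra}. Indeed, the modular group $\sigma$ is then trivial, and the identity $\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta$ shows that the scaling group $\tau$ is trivial too.

The space $L^1(\g)$ is a Banach algebra for $\omega\star\omega'=(\omega\otimes\omega')\Delta$. A {\it representation} of $L^1(\g)$ is an algebra homomorphism $\pi:L^1(\g)\to B(H)$. It is {\it non-degenerate} if $\pi(L^1(\g))H$ spans a dense subspace of $H$. The representations {\it similar} to $\pi$ are the $T\pi(\cdot)T^{-1}$ with $T$ bounded and invertible. A {\it corepresentation} is an element $V\in B(H)\vt L^\infty(\g)$ with $(\id\otimes\Delta)(V)=V_{12}V_{13}$. The formula
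\begin{equation}
\pi(\omega)=(\id\otimes\omega)(V)
\end{equation}
gives a bijection between completely bounded representations and corepresentations, and $\norm{\pi}_{cb}=\norm{V}$. Unitary corepresentations correspond to non-degenerate $*$-representations, and every $*$-representation is completely contractive. See \cite{Ku01} and \cite[Section 3]{BDS13}.

We say that $\g$ is {\it amenable} if some state $m$ on $L^\infty(\g)$ satisfies $m((\omega\otimes\id)\Delta(y))=\omega(1)m(y)$ for all $\omega$ and $y$. Let $\Lambda$ be the GNS map of $\varphi$. The left multiplicative unitary $W_\g$ is determined by
\begin{equation}\label{eq-W}
(\omega\otimes\id)(W_\g^*)\Lambda(y)=\Lambda((\omega\otimes\id)\Delta(y)).
\end{equation}
The dual $\widehat{\g}$ is {\it coamenable} if there is a net of unit vectors $\xi_i\in L^2(\g)$ such that
\begin{equation}\label{eq-coamenable}
\langle(\omega\otimes\id)(W_\g^*)\xi_i,\xi_i\rangle\longrightarrow\omega(1),\qquad\omega\in L^1(\g).
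\end{equation}
In this case $\g$ is amenable \cite[Theorems 3.1 and 3.2]{BT03}. Every compact group is coamenable.

\subsection{Compact and discrete quantum groups of Kac type}\label{sec-CQG}

We refer to \cite{NT13} for the following facts. Let $\U$ be a compact quantum group of Kac type, with Hopf $*$-algebra $(\Pol(\U),\Delta_\U)$ and tracial Haar state $h$. We write a finite-dimensional unitary representation $z$ of $\U$ as
\begin{equation}
u^z=\sum_{i,j=1}^{n_z}e_{ij}\otimes u^z_{ij}\in B(H_z)\otimes\Pol(\U).
\end{equation}
Tensor products are given by $u^{z\otimes z'}=u^z_{13}u^{z'}_{23}$. Since $\U$ is of Kac type, the contragredient $u^{\bar z}=\sum e_{ij}\otimes(u^z_{ij})^*$ is unitary. We write $\tr$ for the normalized trace on $B(H_z)$. For a linear map $\kappa$ defined on $\Pol(\U)$, we put
\begin{equation}
\kappa_z=(\id\otimes\kappa)(u^z).
\end{equation}

The dual discrete quantum group has the algebra $\ell^\infty(\widehat{\U})=\ell^\infty\text{-}\bigoplus_{\gamma\in\Irr(\U)}B(H_\gamma)$. Its comultiplication $\hD$ is determined by
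\begin{equation}\label{eq-dual}
\hD(b)_{\gamma,\gamma'}\,T=T\,b_{\gamma''}\qquad\text{for all intertwiners }T:H_{\gamma''}\to H_\gamma\otimes H_{\gamma'}.
\end{equation}
Equivalently, $u=\bigoplus_\gamma u^\gamma$ satisfies $(\hD\otimes\id)(u)=u_{13}u_{23}$. The counit $\epsilon$ is evaluation at the trivial representation, and the trace
\begin{equation}\label{eq-hhat}
\hh(b)=\sum_{\gamma\in\Irr(\U)}n_\gamma\Tr(b_\gamma)
\end{equation}
is left and right invariant. We let $\ell^\infty(\widehat{\U})$ act on the GNS space $\ell^2(\widehat{\U})$ of $\hh$.

The left multiplicative unitary of $\widehat{\U}$ has the form $W=\bigoplus_\gamma\kappa_\gamma$ for a unital $*$-representation $\kappa$ of $\Pol(\U)$ on $\ell^2(\widehat{\U})$, which we call the {\it regular representation}. We have
\begin{equation}\label{eq-regular}
W^*(1\otimes b)W=\hD(b),\qquad W\big(1\otimes\ell^\infty(\widehat{\U})'\big)W^*\subseteq\ell^\infty(\widehat{\U})\vt\ell^\infty(\widehat{\U})'.
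\end{equation}
The second relation follows from the first and from $(\widehat J\otimes J)W(\widehat J\otimes J)=W^*$, where $J,\widehat J$ are the modular conjugations \cite{KV03}. The right multiplicative unitary $W^r\in B(\ell^2(\widehat{\U}))\vt\ell^\infty(\widehat{\U})$ satisfies
\begin{equation}\label{eq-right}
W^r(b\otimes1)(W^r)^*=\hD(b),\qquad(\id\otimes\hD)(W^r)=W^r_{12}W^r_{13}.
\end{equation}

\subsection{Free orthogonal quantum groups}\label{sec-ON}

Fix $N\geq3$, define $0<q<1$ by $q+q^{-1}=N$, and put $\theta=(1-q^2)^{-1}$. The free orthogonal quantum group $O_N^+$ \cite{Wa95} is of Kac type. By \cite{Ba96}, its irreducible representations are indexed by $k\in\n_0$ and satisfy
\begin{equation}\label{eq-fusion}
H_n\otimes H_l\cong\bigoplus_{j=0}^{\min\{n,l\}}H_{l+n-2j}.
\end{equation}
Their dimensions are $d_k=q^{-k}+q^{-k+2}+\cdots+q^k$, so that
\begin{equation}\label{eq-dim}
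q^{-k}\leq d_k\leq\theta q^{-k}.
\end{equation}

\section{Kac algebras from extended translation actions}\label{sec-construction}

In this section, let $\U$ be a compact quantum group of Kac type. We write
\begin{equation}
\cD=\ell^\infty(\widehat{\U})\subseteq B(\cH),\qquad\cH=\ell^2(\widehat{\U}),
\end{equation}
and denote by $\cD_0$ the finitely supported elements of $\cD$. The symbols $\hD$, $\hh$, $\epsilon$ and $W^r$ always refer to $\widehat{\U}$. The input of our construction is a trace-preserving action of a larger discrete quantum group on $\cD$ that extends the translation action of $\widehat{\U}$.

\begin{definition}\label{def-extension}
A {\it translation extension} of $\U$ is a pair $(\Y,\kappa)$ as follows. First, $\Y$ is a compact quantum group of Kac type such that $\Pol(\Y)$ contains $\Pol(\U)$ as a Hopf $*$-subalgebra. Second, $\kappa:\Pol(\Y)\to B(\cH)$ is a unital $*$-representation extending the regular representation of $\Pol(\U)$, such that for every finite-dimensional unitary representation $z$ of $\Y$,
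\begin{enumerate}
\item $\beta_z(b):=\kappa_z^*(1\otimes b)\kappa_z$ belongs to $B(H_z)\otimes\cD$ for all $b\in\cD$,
\item $\hh((\omega\otimes\id)\beta_z(b))=\hh(b)$ for all $b\in\cD_+$ and all states $\omega$ on $B(H_z)$,
\item $\kappa_z(1\otimes\cD')\kappa_z^*\subseteq B(H_z)\otimes\cD'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-free}
Let $\F$ be a compact quantum group of Kac type, and identify $\ell^\infty(\widehat{\F})$ with $\cD$ through a given $*$-isomorphism. Let $\Y=\U*\F$ be the free product of \cite{Wa95}, so that $\Pol(\Y)=\Pol(\U)*\Pol(\F)$. Then there is a translation extension $(\Y,\kappa)$ of $\U$ such that $\kappa$ also restricts to the regular representation of $\Pol(\F)$.
\end{lemma}

\begin{proof}
The trace \eqref{eq-hhat} depends only on the algebra, so $\ell^2(\widehat{\F})$ is identified with $\cH$. Let $\kappa$ be the free product of the two regular representations. Conditions (1)--(3) hold for irreducible representations of $\U$ and of $\F$, by \eqref{eq-regular} and left invariance. They pass to direct sums and subrepresentations. They also pass to tensor products, since
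\begin{equation}
\kappa_{z\otimes z'}=(\kappa_z)_{13}(\kappa_{z'})_{23},\qquad\beta_{z\otimes z'}=(\id\otimes\beta_{z'})\beta_z.
\end{equation}
Every finite-dimensional unitary representation of $\Y$ is obtained by these operations. Finally, $\Y$ is of Kac type because the square of its antipode is the identity on both factors.
\end{proof}

\subsection{The crossed product}

Fix a translation extension $(\Y,\kappa)$ of $\U$, and let $h$ be the Haar state of $\Y$. Consider the $*$-homomorphism
\begin{equation}
\lambda=(\id\otimes\kappa)\Delta_\Y:\Pol(\Y)\to L^\infty(\Y)\vt B(\cH),
\end{equation}
and identify $\cD$ with $1\otimes\cD$. Let $\cN$ be the von Neumann algebra generated by $\lambda(\Pol(\Y))$ and $\cD$, and let $\cN_1$ be the one generated by $\lambda(\Pol(\U))$ and $\cD$. Since $\lambda_z=u^z_{12}(\kappa_z)_{13}$, we have
\begin{equation}\label{eq-cov}
\lambda_z^*(1\otimes b)\lambda_z=\beta_z(b),\qquad b\in\cD.
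\end{equation}
Hence the products $\lambda(a)b$ span a weak$^*$ dense $*$-subalgebra of $\cN$, and likewise for $\cN_1$. From now on, $\cN$ counts as a single leg in the leg notation.

Let $E_\U$ be the $h$-preserving conditional expectation from $L^\infty(\Y)$ onto the weak$^*$ closure of $\Pol(\U)$. By the Schur orthogonality relations, it annihilates the coefficients of every $z\in\Irr(\Y)\setminus\Irr(\U)$. The maps $h\otimes\id$ and $E_\U\otimes\id$ therefore restrict to faithful normal conditional expectations $E:\cN\to\cD$ and $E_1:\cN\to\cN_1$, with
\begin{equation}\label{eq-E}
E(\lambda(a)b)=h(a)b,\qquad E_1(\lambda(a)b)=\lambda(E_\U(a))b,\qquad E\circ E_1=E.
\end{equation}

\begin{lemma}\label{lem-trace}
We have $\beta_z(\cD_0)\subseteq B(H_z)\otimes\cD_0$ for every $z$. The weight $\varphi=\hh\circ E$ is a normal faithful trace on $\cN$, and it is semifinite on every von Neumann subalgebra containing $\cD$.
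\end{lemma}

\begin{proof}
Let $p$ range over the central projections of $\cD$ that lie in $\cD_0$. By Definition \ref{def-extension} (2), the projection $\beta_z(p)$ has finite trace for $\Tr\otimes\hh$, so it is finitely supported. This proves the first assertion.

It follows from \eqref{eq-cov} that $\cN_0=\operatorname{span}\lambda(\Pol(\Y))\cD_0$ is a two-sided ideal of $\operatorname{span}\lambda(\Pol(\Y))\cD$. Since $E(\cN_0)\subseteq\cD_0$, the formula $\hh\circ E$ defines a linear functional on $\cN_0$. Let $y=\lambda(a)b$ with $b\in\cD_0$. For $b'\in\cD$ we have $\varphi(yb')=\varphi(b'y)$, because $E$ is $\cD$-bimodular and $\hh$ is a trace. Moreover,
\begin{equation}
\varphi\big(y\lambda(u^z_{ij})\big)=\sum_kh(au^z_{ik})\,\hh(\beta_z(b)_{kj})=h(au^z_{ij})\,\hh(b)=\varphi\big(\lambda(u^z_{ij})y\big)
\end{equation}
by \eqref{eq-cov}, Definition \ref{def-extension} (2) and the traciality of $h$. Thus $\varphi$ is tracial on $\cN_0$.

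On $p\cN p$ the weight $\varphi$ is a bounded normal functional, and $p\cN_0p$ is weak$^*$ dense there, so $\varphi$ is tracial on $p\cN p$. For $y\in\cN$, the quantity $\varphi(py^*p'yp)$ increases with both $p$ and $p'$, and its supremum is $\varphi(y^*y)$. Hence
\begin{equation}
\varphi(y^*y)=\sup_p\varphi\big((pyp)^*(pyp)\big)=\sup_p\varphi\big((pyp)(pyp)^*\big)=\varphi(yy^*).
\end{equation}
Semifiniteness holds because the projections $p$ have finite trace and increase to $1$.
\end{proof}

\subsection{The comultiplication and the Haar trace}

Since $E\circ\lambda=h(\cdot)1$ and $E$ is faithful and normal, $\lambda$ extends to a normal embedding of $L^\infty(\Y)$ into $\cN$. The map $\Delta_\Y\otimes\id$ sends $\cN$ into $L^\infty(\Y)\vt\cN$. Composing it with $\lambda\otimes\id$, we obtain a normal unital $*$-homomorphism $\delta:\cN\to\cN\vt\cN$ with
\begin{equation}\label{eq-delta}
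\delta(b)=1\otimes b\quad(b\in\cD),\qquad(\id\otimes\delta)(\lambda_z)=(\lambda_z)_{12}(\lambda_z)_{13}.
\end{equation}
We define unitaries
\begin{align}
X&=\bigoplus_{\gamma\in\Irr(\U)}\lambda_\gamma\ \in\ \cD\vt\cN_1,\\
Y_z&=(\beta_z\otimes\id)(X)\ \in\ B(H_z)\otimes\cD\vt\cN_1,\\
c_z&=Y_z^*\,(\lambda_z)_{13}\,X_{23}\ \in\ B(H_z)\otimes\cD\vt\cN.
\end{align}
For $\gamma\in\Irr(\U)$, the map $\beta_\gamma$ is the $\gamma$-block of $\hD$. Together with \eqref{eq-cov} and $(\hD\otimes\id)(X)=X_{13}X_{23}$, this gives
\begin{equation}\label{eq-X}
X^*(1\otimes b)X=\hD(b)\quad(b\in\cD),\qquad c_\gamma=1\quad(\gamma\in\Irr(\U)).
\end{equation}

\begin{definition}
Let $\cM\subseteq\cN$ be the von Neumann algebra generated by $\cD$ and all the slices $(\omega\otimes\id)(c_z)$, where $\omega\in(B(H_z)\otimes\cD)_*$. Regarding $X$ as an element of $\cN\vt\cN$, we put
\begin{equation}
\Delta(y)=X^*\delta(y)X,\qquad y\in\cN.
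\end{equation}
\end{definition}

\begin{lemma}\label{lem-coproduct}
The normal unital $*$-homomorphism $\Delta$ is coassociative, agrees with $\hD$ on $\cD$, and satisfies
\begin{equation}\label{eq-cocycle}
(\id\otimes\id\otimes\Delta)(c_z)=(c_z)_{123}\,(\id\otimes\hD\otimes\id)(c_z).
\end{equation}
In particular, $\Delta(\cM)\subseteq\cM\vt\cM$.
\end{lemma}

\begin{proof}
By \eqref{eq-delta} and \eqref{eq-X}, $\Delta=\hD$ on $\cD$. By \eqref{eq-cov} we have $Y_z=(\lambda_z)_{12}^*X_{23}(\lambda_z)_{12}$, where $\cD\subseteq\cN$ in the second leg. Therefore
\begin{equation}\label{eq-Dlambda}
(\id\otimes\Delta)(\lambda_z)=X_{23}^*(\lambda_z)_{12}(\lambda_z)_{13}X_{23}=(\lambda_z)_{12}\,c_z.
\end{equation}
Taking $z\in\Irr(\U)$ gives $(\id\otimes\Delta)(X)=X_{12}$, and hence $(\id\otimes\id\otimes\Delta)(Y_z)=(Y_z)_{123}$. It follows that
\begin{align}
(\id\otimes\id\otimes\Delta)(c_z)&=(Y_z)_{123}^*\,(\lambda_z)_{13}\,(c_z)_{134}\,X_{23}\\
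&=(c_z)_{123}\,X_{23}^*\,(c_z)_{134}\,X_{23},
\end{align}
which is \eqref{eq-cocycle} by \eqref{eq-X}.

Coassociativity is clear on $\cD$. Applying $\id\otimes\Delta\otimes\id$ or $\id\otimes\id\otimes\Delta$ to \eqref{eq-Dlambda} gives the same element $(\lambda_z)_{12}(c_z)_{123}(\id\otimes\hD\otimes\id)(c_z)$. So coassociativity holds on the remaining generators of $\cN$.
\end{proof}

The next lemma is the reason for passing from $\cN$ to $\cM$. It will give the left invariance of $\varphi$.

\begin{lemma}\label{lem-E1}
We have $E_1(\cM)=\cD$. Consequently $E_1=E$ on $\cM$.
\end{lemma}

\begin{proof}
In this proof we regard $X$ and $\hD(b)$ as elements of $B(\cH)\vt\cN$. Define a $*$-homomorphism $\nu:\Pol(\Y)\to B(\cH)\vt\cN$ by $\nu(a)=X^*(\kappa\otimes\lambda)(\Delta_\Y(a))X$. Since $Y_z=(\kappa_z)_{12}^*X_{23}(\kappa_z)_{12}$, we have
\begin{equation}\label{eq-nu}
\nu_z=X_{23}^*(\kappa_z)_{12}(\lambda_z)_{13}X_{23}=(\kappa_z)_{12}\,c_z.
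\end{equation}
Let $b\in\cD$ and $b'\in\cD'$. The first expression in \eqref{eq-nu}, with \eqref{eq-cov} and \eqref{eq-X}, gives
\begin{equation}
\nu_z^*\big(1\otimes\hD(b)\big)\nu_z=X_{23}^*\,\beta_z(b)_{13}\,X_{23}\in B(H_z)\otimes\hD(\cD).
\end{equation}
The second expression, with Definition \ref{def-extension} (3), gives
\begin{equation}
\nu_z(1\otimes b'\otimes1)\nu_z^*=\kappa_z(1\otimes b')\kappa_z^*\otimes1\in B(H_z)\otimes\cD'\otimes1.
\end{equation}
These two relations allow us to move $\hD(\cD)$ to the right of $\nu(\Pol(\Y))$, and $\cD'\otimes1$ to its left. As $\cD'\otimes1$ commutes with $\hD(\cD)$, the space
\begin{equation}
\mathcal{A}=\operatorname{span}\left\{(b'\otimes1)\,\nu(a)\,\hD(b):b'\in\cD',\ a\in\Pol(\Y),\ b\in\cD\right\}
\end{equation}
is a unital $*$-algebra.

By \eqref{eq-X} and \eqref{eq-nu}, $\mathcal{A}$ contains $\kappa(\Pol(\U))\otimes1$ as well as $\cD'\otimes1$. An operator commuting with $\cD'$ and $\kappa(\Pol(\U))$ is an element $b\in\cD$ with $\hD(b)=1\otimes b$, and applying $\id\otimes\epsilon$ shows that it is a scalar. Thus $\mathcal{A}''$ contains $B(\cH)\otimes1$, so $\mathcal{A}''=B(\cH)\vt\cM_0$ for a von Neumann algebra $\cM_0\subseteq\cN$. Since $\mathcal{A}''$ contains $\hD(\cD)$ and the matrix entries of $c_z=(\kappa_z)_{12}^*\nu_z$, we have $\cM\subseteq\cM_0$.

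Now let $z\in\Irr(\Y)$. If $z\in\Irr(\U)$, then $\nu_z=\kappa_z\otimes1$. Otherwise $(\id\otimes\id\otimes E_1)(\nu_z)=0$, by \eqref{eq-E}, \eqref{eq-nu} and $X\in\cD\vt\cN_1$. Hence $\id\otimes E_1$ maps $\mathcal{A}$ into $B(\cH)\vt\cD$. By normality the same holds for $\mathcal{A}''$, and so $E_1(\cM)\subseteq\cD$.
\end{proof}

\begin{theorem}\label{thm-Kac}
Let $(\Y,\kappa)$ be a translation extension of $\U$. Then
\begin{equation}\label{eq-invariance}
(E\otimes\id)\Delta(y)=\hD(E(y))=(\id\otimes E)\Delta(y),\qquad y\in\cM,
\end{equation}
and $\g=(\cM,\Delta)$ is a Kac algebra whose left and right Haar weight is the trace $\varphi=\hh\circ E$. If $\U$ is coamenable, then $\widehat{\g}$ is coamenable and $\g$ is amenable.
\end{theorem}

\begin{proof}
Evaluating on the elements $\lambda(a)b$, we see from \eqref{eq-E} and \eqref{eq-delta} that
\begin{equation}
(E\otimes\id)\delta(y)=1\otimes E(y),\qquad(\id\otimes E_1)\delta(y)=\delta(E_1(y))
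\end{equation}
for all $y\in\cN$. Both $E\otimes\id$ and $\id\otimes E_1$ commute with conjugation by $X\in\cD\vt\cN_1$. This gives the first equality in \eqref{eq-invariance}, and also $(\id\otimes E_1)\Delta(y)=\Delta(E_1(y))$. For $y\in\cM$, the last expression equals $\hD(E(y))$ by Lemma \ref{lem-E1}. Applying $\id\otimes E$ gives the second equality in \eqref{eq-invariance}.

For positive $\omega\in\cM_*$ and $y\in\cM$, we obtain
\begin{equation}
\varphi\big((\omega\otimes\id)\Delta(y)\big)=\hh\big((\omega|_\cD\otimes\id)\hD(E(y))\big)=\omega(1)\varphi(y)
\end{equation}
from the left invariance of $\hh$. Right invariance follows in the same way. By Lemmas \ref{lem-trace} and \ref{lem-coproduct}, $\g$ is a locally compact quantum group with a two-sided invariant trace, so it is a Kac algebra.

Since $\varphi$ and $\Delta$ restrict to $\hh$ and $\hD$ on $\cD$, the space $\cH$ is a subspace of $L^2(\g)$, and \eqref{eq-W} shows that
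\begin{equation}
(\omega\otimes\id)(W_\g^*)\xi=(\omega|_\cD\otimes\id)(W^*)\xi,\qquad\xi\in\cH.
\end{equation}
So a net of unit vectors satisfying \eqref{eq-coamenable} for $\widehat{\U}$ satisfies it for $\g$. This proves the last assertion. Explicitly, if $m$ is an invariant mean on $\cD$, then $m\circ E$ is one on $\cM$ by \eqref{eq-invariance}.
\end{proof}

\begin{remark}
Suppose that $\widehat{\U}=\Gamma$ and $\widehat{\Y}=L$ are discrete groups, and that $\kappa$ comes from an action of $L$ on the set $\Gamma$ extending left translation. Then $c_g(s)=\lambda((g\cdot s)^{-1}gs)$ for $g\in L$ and $s\in\Gamma$. Thus $\cM=\ell^\infty(\Gamma)\rtimes L_e$, where $L_e$ is the stabilizer of the identity, and $\g$ is the bicrossed product of the factorization $L=\Gamma L_e$.
\end{remark}

We will use the following two instances of Theorem \ref{thm-Kac}.

\begin{example}\label{ex-main}
Let $N\geq3$.
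\begin{enumerate}
\item Let $\U=U(2)$ and $\F=O_N^+\times U(2)$. The irreducible representations of $U(2)$ are $\operatorname{Sym}^{m-1}(\Comp^2)\otimes\det^r$ with $m\geq1$ and $r\in\mathbb{Z}$. So $\U$ has countably infinitely many of each dimension $m\geq1$. The same is true of $\F$, because $\Irr(\F)=\n_0\times\Irr(U(2))$ is countable and contains $\Irr(U(2))$. We fix a $*$-isomorphism $\ell^\infty(\widehat{\F})\cong\ell^\infty(\widehat{\U})$, and denote by $\g_N$ the Kac algebra given by Lemma \ref{lem-free} and Theorem \ref{thm-Kac}. It is amenable, its dual is coamenable, and $L^1(\g_N)$ is separable.
\item Let $\U=\Y=\F=O_N^+$, and let $\kappa$ be the regular representation. Then $c_z=1$ for all $z$, so $\cM=\cD$ and $\g=\widehat{O_N^+}$.
\end{enumerate}
\end{example}

\section{Twisted Fourier transforms}\label{sec-twisted}

\subsection{Unitary corepresentations}

Let $\g=(\cM,\Delta)$ be the Kac algebra of a translation extension $(\Y,\kappa)$ of $\U$. For a finite-dimensional unitary representation $z$ of $\Y$, we put
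\begin{equation}
U_z=c_z\,W^r_{23}\in B(H_z\otimes\cH)\vt\cM.
\end{equation}

\begin{lemma}\label{lem-U}
The operator $U_z$ is a unitary corepresentation of $\g$. If $f,g\in B(H_z)\otimes\cD$ and $f$ commutes with $\beta_z(\cD)$, then
\begin{equation}\label{eq-compress}
\norm{(f\otimes1)U_z(g\otimes1)U_z^*(f\otimes1)}=\norm{f_{12}\,(\lambda_zg\lambda_z^*)_{13}\,f_{12}},
\end{equation}
where $\lambda_zg\lambda_z^*$ is computed in $B(H_z)\otimes\cN$.
\end{lemma}

\begin{proof}
By \eqref{eq-cocycle} and \eqref{eq-right},
\begin{equation}
(\id\otimes\id\otimes\Delta)(U_z)=(c_z)_{123}\cdot W^r_{23}(c_z)_{124}(W^r_{23})^*\cdot W^r_{23}W^r_{24}=(U_z)_{123}(U_z)_{124}.
\end{equation}
Next, \eqref{eq-right} and \eqref{eq-X} give
\begin{equation}
U_z(g\otimes1)U_z^*=c_z\,(\id\otimes\hD)(g)\,c_z^*=c_zX_{23}^*\,g_{13}\,X_{23}c_z^*=Y_z^*\,(\lambda_zg\lambda_z^*)_{13}\,Y_z.
\end{equation}
The unitary $Y_z$ lies in $\beta_z(\cD)\vt\cN$, so it commutes with $f\otimes1$. This proves \eqref{eq-compress}.
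\end{proof}

The right-hand side of \eqref{eq-compress} no longer involves the comultiplication of $\widehat{\U}$. We will estimate it by means of the map
\begin{equation}
F_z(g)=(\tr\otimes\id)(\lambda_zg\lambda_z^*),\qquad g\in B(H_z)\otimes\cD.
\end{equation}

\begin{lemma}\label{lem-F}
The map $F_z$ takes values in $\cD$, and $F_z(a\otimes1)=\tr(a)1$ for $a\in B(H_z)$. Moreover,
\begin{equation}\label{eq-adjoint}
\hh(F_z(g)b)=(\tr\otimes\hh)(g\,\beta_z(b)),\qquad g\in B(H_z)\otimes\cD,\ b\in\cD_0.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq-cov} to the unitary representation $\bar z$, we obtain
\begin{equation}
F_z(e_{ij}\otimes b)=\frac{1}{n_z}\sum_k\lambda(u^z_{ki})\,b\,\lambda(u^z_{kj})^*=\frac{1}{n_z}\beta_{\bar z}(b)_{ij},\qquad b\in\cD.
\end{equation}
This proves the first two assertions. With Definition \ref{def-extension} (2), it also shows that $\hh\circ F_z=\tr\otimes\hh$ on $B(H_z)\otimes\cD_0$. For $b\in\cD_0$, the element $g\beta_z(b)$ lies in this space by Lemma \ref{lem-trace}, and $F_z(g\beta_z(b))=F_z(g)b$ by \eqref{eq-cov}. This gives \eqref{eq-adjoint}.
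\end{proof}

\subsection{One-sided decay of the blocks}

For the rest of this section, let $\g$ be either of the Kac algebras $\g_N$ and $\widehat{O_N^+}$ in Example \ref{ex-main}. In both cases $\F=O_N^+\times G$, where $G$ is $U(2)$ or the trivial group. We index the blocks of $\cD$ by $\Irr(\F)$:
\begin{equation}
\cD=\ell^\infty\text{-}\bigoplus_{k\in\n_0,\ \rho\in\Irr(G)}B(H_k\otimes H_\rho).
\end{equation}

Fix $n\geq1$, and regard the $n$-th irreducible representation of $O_N^+$ as a representation $z=n$ of $\Y$. For $l\in\n_0$ and $0\leq j\leq\min\{n,l\}$, choose an isometric intertwiner
\begin{equation}
T_{l,j}:H_l\to H_n\otimes H_{l+n-2j}.
\end{equation}
By \eqref{eq-fusion}, $H_l$ occurs in $H_n\otimes H_k$ exactly when $H_k$ occurs in $H_n\otimes H_l$. So these intertwiners exist, and $H_n\otimes H_k$ is the orthogonal sum of the ranges of the $T_{l,j}$ with $l+n-2j=k$. We also write $T_{l,j}$ for $T_{l,j}\otimes1_{H_\rho}$. Since $\kappa$ restricts to the regular representation of $\Pol(\F)$, formulas \eqref{eq-dual} and \eqref{eq-regular}, applied to $\F$, give
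\begin{equation}\label{eq-betan}
\beta_n(b)_{k,\rho}=\sum_{l+n-2j=k}T_{l,j}\,b_{l,\rho}\,T_{l,j}^*.
\end{equation}

For $0\leq j\leq n$, let $f_j\in B(H_n)\otimes\cD$ be the projection whose $(l+n-2j,\rho)$-block is $T_{l,j}T_{l,j}^*$ for all $l\geq j$ and all $\rho$, and whose other blocks are zero. The projections $f_0,\dots,f_n$ are non-zero and sum to $1$. They commute with $\beta_n(\cD)$ by \eqref{eq-betan}.

We also consider the unital completely positive maps and the weights
\begin{equation}
\Phi_{l,j}:B(H_n)\to B(H_l),\quad\Phi_{l,j}(a)=T_{l,j}^*(a\otimes1)T_{l,j},\qquad t_{l,j}=\frac{d_{l+n-2j}}{d_nd_l}.
\end{equation}
By \eqref{eq-dim},
\begin{equation}\label{eq-t}
\theta^{-2}q^{2j}\leq t_{l,j}\leq\theta q^{2j}.
\end{equation}
The maps $\Phi_{l,j}$ are the adjoints of the Temperley--Lieb channels of \cite{BC18,BCLY20}. Part (2) of the next lemma is an operator-valued form of the observation of Brannan and Collins \cite{BC18} that the ranges of these intertwiners are highly entangled.

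\begin{lemma}\label{lem-TL}
Let $0\leq j\leq n$, and let $A\in B(H_n)\otimes\cN$ be positive.
\begin{enumerate}
\item The $(l,\rho)$-block of $F_n(f_j)$ is $t_{l,j}1$ if $l\geq j$, and is zero otherwise.
\item $\norm{(f_j)_{12}A_{13}(f_j)_{12}}\leq\theta^2q^{-2j}\norm{(\tr\otimes\id)(A)}$.
\item $\norm{(f_0)_{12}A_{13}(f_0)_{12}}\geq\norm{(\tr\otimes\id)(A)}$ and $\norm{(f_n)_{12}A_{13}(f_n)_{12}}=\norm{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq-adjoint}, take $b$ supported on the block $(l,\rho)$. By \eqref{eq-hhat} and \eqref{eq-betan},
\begin{equation}
d_ln_\rho\Tr\big(F_n(g)_{l,\rho}\,b\big)=\sum_{j=0}^{\min\{n,l\}}\frac{d_{l+n-2j}\,n_\rho}{d_n}\Tr\big(g_{l+n-2j,\rho}\,T_{l,j}\,b\,T_{l,j}^*\big).
\end{equation}
Hence
\begin{equation}
F_n(g)_{l,\rho}=\sum_{j=0}^{\min\{n,l\}}t_{l,j}\,T_{l,j}^*\,g_{l+n-2j,\rho}\,T_{l,j}.
\end{equation}
Taking $g=f_j$ proves (1). Taking $g=a\otimes1$ and using Lemma \ref{lem-F}, we get
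\begin{equation}\label{eq-sum}
\sum_{j=0}^{\min\{n,l\}}t_{l,j}\,\Phi_{l,j}(a)=\tr(a)1,\qquad a\in B(H_n).
\end{equation}

The operator $(f_j)_{12}A_{13}(f_j)_{12}$ is a direct sum over the blocks of $\cD$ in the second leg, so
\begin{equation}\label{eq-sup}
\norm{(f_j)_{12}A_{13}(f_j)_{12}}=\sup_{l\geq j}\norm{(\Phi_{l,j}\otimes\id)(A)}.
\end{equation}
All the maps in \eqref{eq-sum} are completely positive, and therefore
\begin{equation}
0\leq t_{l,j}\,(\Phi_{l,j}\otimes\id)(A)\leq1\otimes(\tr\otimes\id)(A).
\end{equation}
Now (2) follows from \eqref{eq-t} and \eqref{eq-sup}. For (3), note that $\Phi_{0,0}=\tr$ by \eqref{eq-sum} with $l=0$, and that $\Phi_{n,n}$ is a $*$-isomorphism because $T_{n,n}:H_n\to H_n\otimes H_0$ is unitary. Both statements then follow from \eqref{eq-sup}.
\end{proof}

\begin{proposition}\label{prop-blocks}
For all $n\geq1$ and $0\leq j,j'\leq n$, we have
\begin{equation}\label{eq-decay}
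\norm{(f_j\otimes1)U_n(f_{j'}\otimes1)}\leq\min\left\{1,\ \theta^{\frac32}q^{j'-j}\right\}.
\end{equation}
On the other hand,
\begin{equation}\label{eq-corner}
\norm{(f_n\otimes1)U_n(f_0\otimes1)}=1.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\lambda_nf_{j'}\lambda_n^*$, which is a non-zero projection. By Lemma \ref{lem-U},
\begin{equation}
\norm{(f_j\otimes1)U_n(f_{j'}\otimes1)}^2=\norm{(f_j)_{12}A_{13}(f_j)_{12}}.
\end{equation}
We have $\norm{(\tr\otimes\id)(A)}=\norm{F_n(f_{j'})}\leq\theta q^{2j'}$ by Lemma \ref{lem-TL} (1) and \eqref{eq-t}. So Lemma \ref{lem-TL} (2) bounds the right-hand side by $\theta^3q^{2(j'-j)}$, which proves \eqref{eq-decay}. For $j=n$, the right-hand side equals $\norm{A}=1$ by Lemma \ref{lem-TL} (3).
\end{proof}

\subsection{Characterization of complete boundedness of $\pi^{(x)}$}

\begin{definition}
For $n\geq1$ and $s\in\Comp$, we put
\begin{equation}
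Q_n=\sum_{j=0}^nq^{2j-n}f_j\in B(H_n\otimes\cH),\qquad V_n^{(s)}=\big(Q_n^{\frac s2}\otimes1\big)U_n\big(Q_n^{-\frac s2}\otimes1\big).
\end{equation}
For $x\in\re$, the {\it twisted Fourier transform} $\pi^{(x)}=(\pi_n^{(x)})_{n\geq1}$ is given by
\begin{equation}
\pi_n^{(x)}(\omega)=(\id\otimes\omega)\big(V_n^{(x)}\big),\qquad\omega\in L^1(\g).
\end{equation}
\end{definition}

Each $\pi_n^{(x)}$ is similar to the non-degenerate $*$-representation $\pi_n=\pi_n^{(0)}$. We put $\norm{\pi^{(x)}}_{cb}=\sup_n\Vert V_n^{(x)}\Vert$. When this is finite, $\pi^{(x)}$ is a non-degenerate completely bounded representation on the separable space $\bigoplus_nH_n\otimes\cH$, with corepresentation $V^{(x)}=\bigoplus_nV_n^{(x)}$.

\begin{theorem}\label{thm-range}
Let $N\geq3$, and let $\g$ be $\g_N$ or $\widehat{O_N^+}$.
\begin{enumerate}
\item $\pi^{(x)}$ is completely bounded if and only if $0\leq x<1$.
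\item $\norm{\pi^{(x)}}_{cb}\to1$ as $x\to0^+$.
\item For all $x\geq0$ and $n\geq1$, we have $\big\Vert\big(V_n^{(x)}\big)^{-1}\big\Vert=q^{-nx}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $-n\leq r\leq n$, let $U_{n,r}=\sum_{j'-j=r}(f_j\otimes1)U_n(f_{j'}\otimes1)$. The summands have mutually orthogonal initial spaces and mutually orthogonal ranges, so $\norm{U_{n,r}}\leq\min\{1,\theta^{\frac32}q^r\}$ by \eqref{eq-decay}. We have
\begin{equation}\label{eq-diagonals}
V_n^{(s)}=\sum_{r=-n}^nq^{-sr}\,U_{n,r}.
\end{equation}
For $0<x<1$, it follows that
\begin{equation}
\big\Vert V_n^{(x)}\big\Vert\leq\sum_{r\leq0}q^{x|r|}+\theta^{\frac32}\sum_{r\geq1}q^{(1-x)r}=\frac{1}{1-q^x}+\frac{\theta^{\frac32}q^{1-x}}{1-q^{1-x}}=:C(x),
\end{equation}
and $C(x)$ does not depend on $n$. As $V_n^{(0)}$ is unitary, $\pi^{(x)}$ is completely bounded for $0\leq x<1$.

The function \eqref{eq-diagonals} is entire, and its norm depends only on $\operatorname{Re}(s)$ because the imaginary powers of $Q_n$ are unitary. The three lines theorem gives
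\begin{equation}
\big\Vert\pi^{(x)}\big\Vert_{cb}\leq C(\tfrac12)^{2x},\qquad0\leq x\leq\tfrac12.
\end{equation}
Since also $\Vert V_1^{(x)}\Vert\to1$, this proves (2).

For (3), note that $(V_n^{(x)})^{-1}$ is the adjoint of $V_n^{(-x)}$. By \eqref{eq-corner},
\begin{equation}
\big\Vert V_n^{(-x)}\big\Vert\geq\big\Vert(f_n\otimes1)V_n^{(-x)}(f_0\otimes1)\big\Vert=q^{-nx}.
\end{equation}
The reverse inequality holds because $\Vert Q_n^{x/2}\Vert\,\Vert Q_n^{-x/2}\Vert=q^{-nx}$. This proves (3), and it shows that $\pi^{(x)}$ is not completely bounded for negative $x$.

Finally, let $x\geq1$ and put $g=\sum_jq^{-2jx}f_j$. Then
\begin{equation}
(f_0\otimes1)V_n^{(x)}\big(V_n^{(x)}\big)^*(f_0\otimes1)=(f_0\otimes1)U_n(g\otimes1)U_n^*(f_0\otimes1).
\end{equation}
By Lemma \ref{lem-U}, parts (3) and (1) of Lemma \ref{lem-TL}, and \eqref{eq-t}, we obtain
\begin{equation}
\big\Vert V_n^{(x)}\big\Vert^2\geq\norm{F_n(g)}\geq\sum_{j=0}^nt_{n,j}\,q^{-2jx}\geq\frac{n+1}{\theta^2}.
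\end{equation}
So $\pi^{(x)}$ is not completely bounded, which completes the proof of (1).
\end{proof}

\section{Application to the similarity problem for $L^1(\g)$}\label{sec-similarity}

By Theorem \ref{thm-range} (3), the corepresentation $V^{(x)}$ is not invertible for $0<x<1$, so it is not similar to a unitary one. The following proposition excludes contractive corepresentations as well. For compact and for discrete quantum groups, the corresponding statement is due to Khosravi and Youn \cite{KY26}, and the last step of our proof is taken from theirs.

\begin{proposition}\label{prop-contractive}
Let $\g$ be the Kac algebra of a translation extension. Then the corepresentation $V$ of any non-degenerate completely contractive representation $\pi:L^1(\g)\to B(H)$ is an isometry.
\end{proposition}

\begin{proof}
We first show that a self-adjoint $y\in\cM$ with $\Delta(y)\leq1\otimes y$ satisfies $\Delta(y)=1\otimes y$. Put $b=E(y)$. Then $\hD(b)\leq1\otimes b$ by \eqref{eq-invariance}, and applying $\id\otimes\epsilon$ gives $b\leq\epsilon(b)1$. For $\gamma\in\Irr(\U)$, the unit vector $n_\gamma^{-1/2}\sum_ie_i\otimes e_i\in H_{\bar\gamma}\otimes H_\gamma$ is invariant. Evaluating $\hD(b)\leq1\otimes b$ at this vector gives $\epsilon(b)\leq\tr(b_\gamma)$, by \eqref{eq-dual}. Hence $b=\epsilon(b)1$. Therefore
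\begin{equation}
(\id\otimes E)\big(1\otimes y-\Delta(y)\big)=1\otimes b-\hD(b)=0,
\end{equation}
and the claim follows from the faithfulness of $\id\otimes E$.

Now put $Z=V^*V\leq1$. We have
\begin{equation}
Z_{13}-(\id\otimes\Delta)(Z)=V_{13}^*(1-Z)_{12}V_{13}\geq0.
\end{equation}
Applying the claim to the slices of $Z$ by positive normal functionals on $B(H)$, we see that this operator vanishes. Thus $(1-Z)^{\frac12}_{12}V_{13}=0$, and slicing the third leg gives $(1-Z)^{\frac12}(\pi(\omega)\otimes1)=0$ for all $\omega\in L^1(\g)$. By non-degeneracy, $Z=1$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $N\geq3$. The quantum group $\g_N$ is an amenable Kac algebra with a two-sided invariant Haar trace and a coamenable dual. For every $\varepsilon>0$, there is a non-degenerate representation $\pi$ of $L^1(\g_N)$ on a separable Hilbert space such that
\begin{enumerate}
\item $\norm{\pi}_{cb}<1+\varepsilon$,
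\item the corepresentation of $\pi$ is not bounded below, and in particular is not invertible,
\item $\pi$ is not similar to a completely contractive representation, and in particular is not similar to a $*$-representation.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem \ref{thm-Kac} and Example \ref{ex-main} (1). By Theorem \ref{thm-range} (2), we can choose $0<x<1$ so that $\pi=\pi^{(x)}$ satisfies (1). Its corepresentation $V^{(x)}$ is the direct sum of the invertible operators $V_n^{(x)}$, whose inverses have norms $q^{-nx}\to\infty$. This proves (2).

Suppose that $T\pi(\cdot)T^{-1}$ were completely contractive for some invertible $T$. It is non-degenerate, so $(T\otimes1)V^{(x)}(T^{-1}\otimes1)$ would be an isometry by Proposition \ref{prop-contractive}. Then $V^{(x)}$ would be bounded below, contrary to (2).
\end{proof}

Two tools used in the positive results on the similarity problem are the complete boundedness of $\check\pi$ \cite{BrSa10,BDS13} and factorization of bounded length \cite{Pi98,LSS16,BY19}. Both fail for $\g_N$. For $k\geq1$, let
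\begin{equation}
m_k:L^1(\g_N)^{\otimes_hk}\to C_0(\widehat{\g_N}),\qquad m_k(\omega_1\otimes\cdots\otimes\omega_k)=\big((\omega_1\star\cdots\star\omega_k)\otimes\id\big)(W_{\g_N}),
\end{equation}
where $\otimes_h$ is the Haagerup tensor product.

\begin{corollary}
Let $N\geq3$ and $\g=\g_N$.
\begin{enumerate}
\item For $0<x<1$, the bounded map $\omega\mapsto\pi^{(x)}(\omega\circ S)$ is not completely bounded.
\item None of the maps $m_k$ is a complete surjection.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm-range} (3) and the criterion of \cite{BDS13} recalled in the introduction. For (2), fix $0<x<1$. Since $\widehat{\g}$ is coamenable, every $*$-representation of $L^1(\g)$ extends to $C_0(\widehat{\g})$ \cite{BT03}. Hence each $\pi_n^{(x)}$ extends to a completely bounded representation $\widetilde\pi_n$ of $C_0(\widehat{\g})$. By multiplicativity, $\norm{\widetilde\pi_n\circ m_k}_{cb}\leq C(x)^k$. If $m_k$ were a complete surjection, then $\sup_n\norm{\widetilde\pi_n}_{cb}$ would be finite. By Haagerup's theorem \cite{Ha83}, $\widetilde\pi_n$ is similar to a $*$-representation through an operator of condition number $\norm{\widetilde\pi_n}_{cb}$. The inverses of the $V_n^{(x)}$ would then be uniformly bounded, contrary to Theorem \ref{thm-range} (3).
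\end{proof}

Non-unitarizable representations of $\widehat{O_N^+}$ were obtained in \cite{KY26} by lifting uniformly bounded representations of groups, and such lifts have invertible corepresentations. The second case of Theorem \ref{thm-range} gives representations of a different kind. It shows that invertibility is not automatic even for discrete Kac algebras.

\begin{corollary}\label{cor-discrete}
For every $N\geq3$ and $\varepsilon>0$, the algebra $\ell^1(\widehat{O_N^+})$ has a non-degenerate representation $\pi$ with $\norm{\pi}_{cb}<1+\varepsilon$ whose corepresentation is not invertible.
\end{corollary}

\begin{remark}
Every discrete quantum group is coamenable. So by Theorem \ref{thm-main} and Corollary \ref{cor-discrete}, neither amenability nor coamenability of a Kac algebra forces its non-degenerate corepresentations to be invertible. We do not know whether the two properties together do.
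\end{remark}

\begin{thebibliography}{BCLY20}

\bibitem[Ba96]{Ba96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996).

\bibitem[BT03]{BT03} E. B\'edos and L. Tuset, \emph{Amenability and co-amenability for locally compact quantum groups}, Internat. J. Math. 14 (2003).

\bibitem[BC18]{BC18} M. Brannan and B. Collins, \emph{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. 358 (2018).

\bibitem[BCLY20]{BCLY20} M. Brannan, B. Collins, H. H. Lee and S.-G. Youn, \emph{Temperley--Lieb quantum channels}, Comm. Math. Phys. 376 (2020).

\bibitem[BDS13]{BDS13} M. Brannan, M. Daws and E. Samei, \emph{Completely bounded representations of convolution algebras of locally compact quantum groups}, M\"unster J. Math. 6 (2013).

\bibitem[BS10]{BrSa10} M. Brannan and E. Samei, \emph{The similarity problem for Fourier algebras and corepresentations of group von Neumann algebras}, J. Funct. Anal. 259 (2010).

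\bibitem[BY19]{BY19} M. Brannan and S.-G. Youn, \emph{On the similarity problem for locally compact quantum groups}, J. Funct. Anal. 276 (2019).

\bibitem[Da50]{Da50} M. M. Day, \emph{Means for the bounded functions and ergodicity of the bounded representations of semi-groups}, Trans. Amer. Math. Soc. 69 (1950).

\bibitem[Di50]{Di50} J. Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) 12 (1950).

\bibitem[Ha83]{Ha83} U. Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. 118 (1983).

\bibitem[Ka68]{Ka68} G. I. Kac, \emph{Extensions of groups to ring groups}, Math. USSR Sb. 5 (1968).

\bibitem[KY26]{KY26} F. Khosravi and S.-G. Youn, \emph{Non-unitarizable representations of compact and discrete quantum groups}, arXiv:2608.27737.

\bibitem[Ku01]{Ku01} J. Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. 12 (2001).

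\bibitem[KV00]{KV00} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem[KV03]{KV03} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003).

\bibitem[LSS16]{LSS16} H. H. Lee, E. Samei and N. Spronk, \emph{Similarity degree of Fourier algebras}, J. Funct. Anal. 271 (2016); corrigendum, J. Funct. Anal. 277 (2019).

\bibitem[Li23]{Li23} K. Li, \emph{Partially dualized quasi-Hopf algebras reconstructed from dual tensor categories to finite-dimensional Hopf algebras}, arXiv:2309.04886.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[Op26]{OAI26} OpenAI, \emph{Unitarizability implies amenability for discrete groups}, preprint, 2026, github.com/openai/math.

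\bibitem[Pi98]{Pi98} G. Pisier, \emph{The similarity degree of an operator algebra}, Algebra i Analiz 10 (1998).

\bibitem[Ro24]{Ro24} L. Rollier, \emph{Equivariant Tannaka--Krein reconstruction and quantum automorphism groups of discrete structures}, arXiv:2405.03364.

\bibitem[RV24]{RV24} L. Rollier and S. Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. (2024).

\bibitem[VV03]{VV03} S. Vaes and L. Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. 175 (2003).

\bibitem[Wa95]{Wa95} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995).

\bibitem[Yo25]{You25} S.-G. Youn, \emph{Twisted Fourier transforms on non-Kac compact quantum groups}, arXiv:2503.23316.

\end{thebibliography}

\end{document}
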